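\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[May's bound and robust permanence]{May's bound is the threshold for robust permanence of large random ecological maps}
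\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
May showed that an equilibrium of $n$ species with independent random interactions of variance $\sigma^2/n$ is locally stable for $\sigma<1$ and unstable for $\sigma>1$. We prove that the same number is the threshold for robust permanence in a class of structured ecological maps with Gaussian interactions, self-regulation, and high fecundity at low density. For $\sigma<1$, with probability tending to one, every orbit with all species present converges to the equilibrium, and permanence survives all perturbations of the equations up to a size that does not depend on $n$. For $\sigma>1$, perturbations of vanishing size destroy permanence. The class contains the Lotka--Volterra difference equations with bounded growth rates and arbitrarily weak recruitment of rare species, for which Volterra's Lyapunov function fails beyond $\sigma=1/\sqrt2$. The proof rests on an entropy inequality that holds for all orbits at once, including those whose initial condition depends on the interaction matrix.
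\end{abstract}

\maketitle

\section{Introduction}

Whether a community of many interacting species can last is one of the oldest problems of theoretical ecology. May \cite{May} gave the classical answer. Suppose that $n$ self-regulating species are at a positive equilibrium and interact through a matrix $G$ with independent centered entries of variance $\sigma^2/n$. For large $n$ the equilibrium is linearly stable if $\sigma<1$ and unstable if $\sigma>1$. Linear stability, however, is neither necessary nor sufficient for coexistence. A stable equilibrium can share the state space with attractors on which species are lost, and an unstable one can be surrounded by persistent oscillations. The notion that expresses coexistence is \emph{permanence}: all species recover from arbitrarily low densities. Since models are inexact, one asks further for \emph{robust permanence}, which survives small changes of the equations \cite{HuSc}. This leads to the question of whether a large complex system will be robustly permanent.

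The general criteria for permanence use the growth rates of rare species. They go back to Hofbauer \cite{Hof}, were made robust by Schreiber \cite{Sch} and by Garay and Hofbauer \cite{GH}, and were extended to structured populations by Hofbauer and Schreiber \cite{HS10}. For maps
\begin{equation}\label{eq:general}
X^i_{t+1}=X^i_tA_i(X_t),\qquad i=1,\dots,n,
\end{equation}
Roth, Salceanu and Schreiber \cite{RSS} proved robust permanence when every invariant measure on the extinction set can be invaded by some species. In a large community this condition involves the unknown dynamics of $2^n-1$ subcommunities, and permanence of random communities has mostly been studied numerically \cite{CC}. Rigorous global results for random Lotka--Volterra equations rely on Volterra's Lyapunov function \cite{Goh}; see \cite{CMN} and the survey \cite{Survey}. That function decreases when the symmetric part of $I-G$ is positive definite, which for large $n$ is the case if $\sigma<1/\sqrt2$ and is not if $\sigma>1/\sqrt2$. We know of no published result that controls all orbits between this value and May's bound.

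Two other approaches go past $1/\sqrt2$ but answer different questions. Dynamical mean-field theory \cite{SCS,BAG,Bunin} describes orbits whose initial condition is independent of $G$. The Kac--Rice formula counts equilibria \cite{FK,Ros}. Permanence concerns every orbit, and a single unstable cycle on the extinction set can destroy it, even if typical orbits never come near that cycle.

In this paper we find the threshold for a class of maps \eqref{eq:general} in which each species regulates itself and has high fecundity when rare. Like May, we prescribe the positive equilibrium. (If the intrinsic growth rates are prescribed instead, a positive equilibrium requires $\sigma=O(1/\sqrt{\log n})$ \cite{BN}.) Let $\beta_n$ be the size of the smallest perturbation of the matrices $A_i$ that destroys permanence. We prove:
\begin{itemize}
\item If $\sigma<1$, then with high probability $\beta_n$ is bounded below independently of $n$, and the equilibrium attracts every orbit with all species present (Theorem~\ref{thm:main}).
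\item If $\sigma>1$, then $\beta_n\to0$ in probability (Theorem~\ref{thm:converse}).
\end{itemize}

The first statement is the difficult one. Contraction arguments fail for two reasons. The norm of $G$ is close to $2\sigma$. Moreover, a rare species accumulates changes in its environment over a long time and releases their effect in a short burst, so its response can have a very large Lipschitz constant in $\ell^2$. We argue as follows instead. Around any orbit there is a large volume of noisy orbits, and the expected volume of noisy orbits can be computed. Comparing the two bounds the relative entropy, with respect to a Gaussian law, of the distribution across species of the interaction terms. The bound is uniform in time, and this forces the orbit to be recurrent. For a recurrent orbit the bound improves to zero, and an exactly Gaussian orbit must decay. The volume computation is a regularized Kac--Rice argument, related to the annealed formulas of \cite{BAG}. The idea of proving Gaussianity for all solutions at once by adding noise and using a first-moment entropy inequality appears in the work of Backhausz and Szegedy \cite{BS} on eigenvectors of random regular graphs.

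Our results have two limits. First, the fast recovery of very rare species is used in an essential way. For the unmodified Lotka--Volterra difference equations we exclude cycles and chaos with all densities in a fixed range (Corollary~\ref{cor:LV}), but we do not decide permanence. Second, for $\sigma>1$ we prove that robustness is lost as $n\to\infty$, and not that the unperturbed model fails to be permanent.

Section 2 describes the model and the assumptions. Section 3 states the results and proves the converse. Section 4 proves the main theorem. Section 5 treats Lotka--Volterra difference equations and stage-structured communities.

\section{Model and assumptions}

There are $n$ species, and each individual is in one of $d$ states, such as an age or size class. The row vector $X^i_t\in\R^d_+$ lists the densities of species $i$ at time $t\in\N=\{0,1,\dots\}$, and $X_t=(X^1_t,\dots,X^n_t)$. We write $\|\cdot\|$ for the $\ell^1$ norm on $\R^d$ and for the largest absolute row sum of a $d\times d$ matrix. We write $|\cdot|$ for the Euclidean norm of any array, and $\|\cdot\|_\op$ for the Euclidean operator norm.

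Species $i$ has an equilibrium state $X^i_*$. It acts on the community through the excess abundance $u^i=(X^i-X^i_*)\ell$, where $\ell$ is a column vector of weights. It experiences the \emph{field} $h^i=(Gu)^i$, where the entries of the $n\times n$ matrix $G$ are independent $N(0,\sigma^2/n)$ variables and $\sigma>0$. The dynamics are
\begin{equation}\label{eq:model}
X^i_{t+1}=X^i_t\,S(X^i_t,h^i_t)+\min\{1,\|X^i_t\|/\eps\}\,R(h^i_t),\qquad h_t=Gu_t .
\end{equation}
The $d\times d$ matrix $S$ describes survival, growth and ordinary reproduction. The row vector $R$ is the density of recruits for which there is room. This room is filled unless the population is smaller than $\eps$, as in the hockey-stick recruitment curve of \cite{BM}. Thus small $\eps$ means high fecundity. In an unfavorable field $R$ may vanish, and the species may then die out. Model \eqref{eq:model} has the form \eqref{eq:general} with
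\[
A_i(X)=S(X^i,h^i)+\frac{\mathbf 1R(h^i)}{\max\{\eps,\|X^i\|\}},
\]
where $\mathbf 1$ is a column of ones.

Species need not be alike. Species $i$ has a deterministic \emph{type} $\theta_i$, which may depend on $n$, in a fixed compact metric space $\Theta$. The data $S,R,\ell,X^i_*$ depend on the type. We omit it from the notation, and write $X_*$ both for the equilibrium of one species and for that of the community.

Put $F(x,h)=xS(x,h)+R(h)$ and $K=\{x\in\R^d_+:\|x\|\le M\}$. A \emph{driven orbit} is a solution of $x_{t+1}=F(x_t,h_t)$ with $x_0\in K$ and an arbitrary real sequence $(h_t)$. Its output is $u_t=(x_t-X_*)\ell$. Our assumptions concern one species at a time, and the constants in them do not depend on the type.
\begin{enumerate}
\item[\textbf{H1:}] $S$ and $R$ are non-negative and Lipschitz. No row of $S$ vanishes, and on $K\times\R$ its row sums are at least $2s_0$, where $0<s_0<1$. The derivative $DF$ is bounded and Lipschitz on $K\times\R$. The data and $DF$ are jointly continuous in their arguments and the type.
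\item[\textbf{H2:}] There is $\alpha<1$ with $\|F(x,h)\|\le\alpha\max\{\|x\|,M\}$ on $\R^d_+\times\R$. The entries of $X_*$ are positive, and $F(X_*,0)=X_*$.
\item[\textbf{H3:}] There are $C$ and $\kappa<1$ with $\|\partial x_t/\partial x_0\|\le C\kappa^t$ along every driven orbit.
\item[\textbf{H4:}] $\sum_{t\ge1}|\partial u_t/\partial h_0|\le1$ along every driven orbit.
\item[\textbf{H5:}] If $x_0=X_*$, then $\sum_{t\le T}u_t^2\le\sum_{t\le T}h_t^2$ for all $T$.
\end{enumerate}
Assumption \textbf{H3} says that a population with saturated recruitment forgets its initial state, possibly very slowly. Assumptions \textbf{H4} and \textbf{H5} say that self-regulation has strength at least one, which is May's normalization. For the converse we need this strength to be exactly one at the equilibrium, and we need exclusion to be possible.
\begin{enumerate}
\item[\textbf{H6:}] Along the constant orbit $x_t=X_*$, $h_t=0$, we have $\sum_{t\ge1}\partial u_t/\partial h_0=1$. There is $h_\dagger\in\R$ such that $R(h_\dagger)=0$ and $S(0,h_\dagger)$ has spectral radius less than one.
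\end{enumerate}

The \emph{extinction set} is $\mathcal S_0=\{X:\prod_i\|X^i\|=0\}$. A model \eqref{eq:general} is \emph{permanent} if there is a compact set disjoint from $\mathcal S_0$ that eventually contains every orbit starting outside $\mathcal S_0$.

\begin{definition}
A \emph{$\beta$-perturbation} of \eqref{eq:model} is a model $X^i_{t+1}=X^i_t\tilde A_i(X_t)$ in which the $\tilde A_i$ are continuous non-negative matrices without zero rows and
\[
\sum_{i=1}^n\|\tilde A_i(X)-A_i(X)\|^2\le\beta^2\quad\text{for all }X.
\]
The \emph{radius of permanence} $\beta_n$ is the infimum of the $\beta\ge0$ for which some $\beta$-perturbation is not permanent.
\end{definition}

An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$. Constants never depend on $n$.

\section{Results}

\subsection{Permanence below May's bound}

Our main result is the following.

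\begin{theorem}\label{thm:main}
Assume \textup{\textbf{H1}--\textbf{H5}} and $\sigma<1$. There are positive constants $\eps_0,\beta_0,C$ such that the following holds with high probability. For all $\eps\in(0,\eps_0]$ and $\beta\in[0,\beta_0]$, every $\beta$-perturbation of \eqref{eq:model} is permanent, and each of its orbits starting outside $\mathcal S_0$ satisfies
\[
\limsup_{t\to\infty}|X_t-X_*|\le C\beta .
\]
In particular $\beta_n\ge\beta_0$, and every orbit of \eqref{eq:model} starting outside $\mathcal S_0$ converges to $X_*$.
\end{theorem}

We deduce it from a theorem on the map with saturated recruitment,
\[
\Phi:K^n\to K^n,\qquad \Phi(X)^i=F\big(X^i,(Gu)^i\big).
\]
This map also describes a community that receives immigrants.

\begin{theorem}\label{thm:stable}
Assume \textup{\textbf{H1}--\textbf{H5}} and $\sigma<1$. There are $C$ and $\kappa_0<1$ such that, with high probability,
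\[
|\Phi^t(X)-X_*|\le C\kappa_0^t\,|X-X_*|\qquad\text{for all }X\in K^n\text{ and }t\ge0 .
\]
\end{theorem}

\begin{remark}\label{rem:general}
(a) The proof of Theorem~\ref{thm:stable} does not use the decomposition $F=xS+R$. It applies to any compact convex $K$ and any $F:K\times\R\to K$ that has the regularity required of $F$ in \textbf{H1}, has $F(X_*,0)=X_*$, and satisfies \textbf{H3}--\textbf{H5}.

(b) The proof of Theorem~\ref{thm:main} only needs an orbit that avoids $\mathcal S_0$, eventually stays in $K^n$, and eventually satisfies the bound on $\tilde A_i-A_i$. It therefore covers time-dependent perturbations. When the $A_i$ have a fixed primitive sign pattern, it also gives robust permanence in the sense of \cite{RSS}, with trapping set $(\alpha K)^n$.
\end{remark}

\subsection{Loss of robustness above May's bound}

The condition $\sigma<1$ is sharp.

\begin{theorem}\label{thm:converse}
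Assume \textup{\textbf{H1}--\textbf{H6}}, $\sigma>1$ and $0<\eps<\min_\Theta\|X_*\|$. Then $\beta_n\to0$ in probability.
\end{theorem}

\begin{proof}
Adding a constant vector $b\in\R^n$ to the fields is a $C_\eps|b|$-perturbation. We find a small $b$ that creates an equilibrium which species $1$ cannot invade.

By \textbf{H3}, $F(\cdot,h)$ has a unique fixed point $x(h)\in K$, which attracts $K$. Let $\varphi(h)$ be its output. Lemma~\ref{lem:driven} below, applied to the orbit from $X_*$ with constant field $h$, and \textbf{H6} give
\begin{equation}\label{eq:static}
|x(h)-X_*|\le C|h|,\qquad|\varphi(h)-h|\le Ch^2 .
\end{equation}
Write $G=\left(\begin{smallmatrix}G_{11}&\tilde g^\top\\ g&G'\end{smallmatrix}\right)$ and $B=I-G'$. For fixed $\eta>0$, the theorem of Dozier and Silverstein \cite{DS} shows that $n^{-1}\tr(BB^\top+\eta)^{-1}$ converges in probability to a number $m>0$ with
\[
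1=\frac m{1+\sigma^2m}+\eta m(1+\sigma^2m).
\]
The first term on the right is less than $\sigma^{-2}$, so $1-\sigma^{-2}\le\eta m(1+\sigma^2m)\le1$. Since $\sigma>1$, it follows that $m\to\infty$ and $\eta m\to0$ as $\eta\to0$.

Let $\rho=X^1_*\ell$ and define $v=(v_2,\dots,v_n)$ by
\[
v=-\rho B^\top(BB^\top+\eta)^{-1}g+\frac{h_\dagger}{\sigma^2m}(B^\top B+\eta)^{-1}\tilde g .
\]
Then
\[
Bv+\rho g=\rho\eta(BB^\top+\eta)^{-1}g+\frac{h_\dagger}{\sigma^2m}B(B^\top B+\eta)^{-1}\tilde g .
\]
Given $B$, the vectors $g$ and $\tilde g$ are independent Gaussians. Quadratic forms in them with matrices of bounded norm have variance $O(1/n)$. Hence, in probability,
\[
\tilde g^\top v\to h_\dagger,\qquad |Bv+\rho g|\le|\rho|\sigma\sqrt{\eta m}+\frac{|h_\dagger|}{\sigma\sqrt m}+o(1).
\]
Given $B$, each $v_j$ is a centered Gaussian of variance at most $C_\eta/n$. Thus $\sum_jv_j^4\to0$, and \eqref{eq:static} gives $|\varphi(v)-v|\to0$, where $\varphi$ acts coordinatewise. Put
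\[
b_1=h_\dagger-\tilde g^\top\varphi(v)+\rho G_{11},\qquad(b_2,\dots,b_n)=v-G'\varphi(v)+\rho g .
\]
If $\eta$ is small, then with high probability $|b|$ is as small as we wish.

At the point $\hat X=(0,x(v_2),\dots,x(v_n))$ the perturbed fields are $(h_\dagger,v)$. Since $\max_j|v_j|\to0$, each $x(v_j)$ is interior to $K$ and has norm larger than $\eps$. So $\hat X$ is a fixed point of the perturbed map. Near $\hat X$ this map has a Lipschitz derivative, and we extend it with this regularity to a full neighborhood. Its derivative at $\hat X$ preserves $\{X^1=0\}$ and induces $S(0,h_\dagger)$ on the quotient. Therefore the stable subspace projects onto the whole $X^1$-space. The local stable manifold of $\hat X$ (see \cite{RS} for non-invertible maps) then contains points arbitrarily close to $\hat X$ at which all entries of $X^1$ are positive. Their orbits converge to $\hat X\in\mathcal S_0$.
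\end{proof}

\section{Proof}

In this section $\sigma<1$. We write $x_t(x,h)$ and $u_t(x,h)$ for the driven orbit with initial state $x$ and fields $h=(h_s)$ and for its output. We put $J_{ts}=\partial u_t/\partial h_s$, so that $J_{ts}=0$ for $t\le s$.

\begin{lemma}\label{lem:driven}
After increasing $C$ and $\kappa<1$ if necessary, all driven orbits satisfy
\begin{enumerate}
\item[(i)] $|x_t(x,h)-x_t(x',h')|\le C\kappa^t|x-x'|+C\sum_{s<t}\kappa^{t-s}|h_s-h'_s|$;
\item[(ii)] $|J_{ts}|\le C\kappa^{t-s}$ and $\sum_t|J_{ts}|\le1$;
\item[(iii)] $\big|u_t(x,h+e)-u_t(x,h)-\sum_{s<t}J_{ts}(x,h)e_s\big|\le C\sum_{s<t}\kappa^{t-s}e_s^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from \textbf{H3} and \textbf{H4}. Part (i) follows by integrating the derivative bounds along a segment. For (iii), let $\delta_t=x_t(x,h+e)-x_t(x,h)$. Since $DF$ is Lipschitz, $\delta_t$ solves the linearized equation with an additional forcing of size $O(|\delta_t|^2+e_t^2)$. By \textbf{H3} the remainder is at most $C\sum_{s<t}\kappa^{t-s}(|\delta_s|^2+e_s^2)$. By (i) and the Cauchy--Schwarz inequality this is at most $C\sum_{s<t}(t-s)\kappa^{t-s}e_s^2$.
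\end{proof}

The two theorems follow from the next two propositions, which we prove afterwards.

\begin{proposition}\label{prop:local}
There are $a>0$ and $T$ such that, with high probability, each $X\in K^n$ with $|X-X_*|\le a\sqrt n$ satisfies $|\Phi^t(X)-X_*|\le\frac12|X-X_*|$ for some $1\le t\le T$.
\end{proposition}

\begin{proposition}\label{prop:global}
For every $a>0$ there is $T$ such that, with high probability, each $X\in K^n$ satisfies $|\Phi^t(X)-X_*|\le a\sqrt n$ for some $t\le T$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Take $a$ from Proposition~\ref{prop:local} and apply Proposition~\ref{prop:global} with $a/2$. From any state, the distance to $X_*$ is halved within a bounded number of steps. With high probability $\|G\|_\op\le3$. Then $\Phi$ has a bounded Lipschitz constant, and the distance grows by at most a bounded factor between these halvings.
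\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\|G\|_\op\le3$ and that the conclusion of Theorem~\ref{thm:stable} holds. Let $c=\frac12\min\{1,\min_\Theta\|X_*\|\}$, and take $\eps_0\le c^2$ and $\beta_0<\min\{s_0,1-\alpha\}$. An orbit of a $\beta$-perturbation satisfies $\|X^i_{t+1}\|\le(\alpha+\beta)\max\{\|X^i_t\|,M\}$. It never reaches $\mathcal S_0$ if it starts outside, because the $\tilde A_i$ have no zero rows. So we may assume that it lies in $K^n\setminus\mathcal S_0$.

Put $v_t=X_t-X_*$ and $e_t=X_{t+1}-\Phi(X_t)$. By Theorem~\ref{thm:stable} and the Lipschitz bound for $\Phi$, there is a constant $T$ with $|v_{t+T}|\le\frac12|v_t|+C\sum_{t\le s<t+T}|e_s|$. Consequently, for some constant $\kappa_1<1$,
\begin{equation}\label{eq:iss}
|v_t|\le C\kappa_1^{t-t_0}|v_{t_0}|+C\sum_{t_0\le s<t}\kappa_1^{t-s}|e_s|\qquad(t\ge t_0).
\end{equation}

We next show that recruitment is seldom limited. As in \cite{RSS}, the reason is that a bounded population cannot grow in the long run. Call $t$ a \emph{recovery time} of species $i$ if $\|X^i_t\|<\eps$ and $\|R(h^i_t)\|\ge\sqrt\eps$. Let $y_t=\min\{\|X^i_t\|,c\}$. We have
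\[
\|X^i_{t+1}\|\ge\|X^i_t\|\Big(s_0+\frac{\|R(h^i_t)\|}{\max\{\eps,\|X^i_t\|\}}\Big).
\]
Hence $y_{t+1}/y_t$ is always at least $s_0$. It is at least $1$ if $\|X^i_{t+1}\|\ge c$, and at least $\eps^{-1/2}$ at a recovery time. Also, $\|X^i_t\|<c$ implies $|v^i_t|^2>c^2/d$. If $N^i(t)$ is the number of recovery times before $t$, multiplying these ratios gives
\begin{equation}\label{eq:count}
\tfrac12\log(1/\eps)\,N^i(t)\le\log(c/y_0)+\frac d{c^2}\log(1/s_0)\sum_{s\le t}|v^i_s|^2 .
\end{equation}
Since $\|R\|\le M$,
\begin{equation}\label{eq:error}
|e^i_t|\le M\,1_{\{t\text{ is a recovery time of }i\}}+\sqrt\eps\,1_{\{\|X^i_t\|<\eps\}}+M\|\tilde A_i(X_t)-A_i(X_t)\| .
\end{equation}
Write $\langle\cdot\rangle$ for the upper limit of time averages. Then \eqref{eq:iss}--\eqref{eq:error} give
\[
\langle|v|^2\rangle\le C\langle|e|^2\rangle\le\frac{C'}{\log(1/\eps)}\langle|v|^2\rangle+C'\beta^2 .
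\]
For small $\eps_0$ we obtain $\langle|v|^2\rangle\le2C'\beta^2$. So there is a time $t_0$ with $|v_{t_0}|\le C\beta_0$.

As long as $|v_t|\le c/\sqrt d$, all $\|X^i_t\|$ are at least $c$, and \eqref{eq:error} gives $|e_t|\le M\beta$. If $\beta_0$ is small, \eqref{eq:iss} shows by induction that this remains true for all $t\ge t_0$. This proves permanence, and \eqref{eq:iss} gives $\limsup|v_t|\le C\beta$.
\end{proof}

\subsection{Random matrix estimates}

We use Gaussian concentration in the following form. Suppose that $|f(G)|\le(1+\|G\|_\op)^p$, and that $f$ is $L$-Lipschitz for the Hilbert--Schmidt norm on the convex set $\{\|G\|_\op\le3\}$. Then, for $n\ge n_0(p,\delta)$,
\begin{equation}\label{eq:conc}
\Prob\big(\|G\|_\op\le3,\ |f(G)-\E f(G)|>\delta\big)\le4e^{-c\delta^2n/L^2}.
\end{equation}
To see this, compose $f$ with the nearest-point projection onto that set. This gives an $L$-Lipschitz function, and it changes the mean by an exponentially small amount.

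\begin{lemma}\label{lem:norm}
Fix $p\ge1$ and $\delta>0$. There is $\gamma>0$ with the following property. Let $W=GD_1G\cdots D_{p-1}G$, where the $D_j$ are deterministic complex diagonal matrices of norm at most one. With high probability, $\|W\|_\op\le(p+2)\sigma^p$, and every principal submatrix of $W$ of size at most $\gamma n$ has norm at most $\delta$.
\end{lemma}

\begin{proof}
Bai and Yin \cite{BY} proved that $\limsup_n\|G^p\|_\op\le(p+1)\sigma^p$ almost surely. Let $k=\lceil\log^2n\rceil$. By \eqref{eq:conc} and the Gaussian tail of $\|G\|_\op$, we get $\E\|G^p\|_\op^{2k}\le((p+1+o(1))\sigma^p)^{2k}$. All mixed moments of the entries of $G$ are non-negative. Expanding the trace therefore shows
\[
\E\|W\|_\op^{2k}\le\E\tr(WW^*)^k\le\E\tr\big(G^p(G^p)^\top\big)^k\le n\,\E\|G^p\|_\op^{2k}.
\]
Markov's inequality gives the first claim.

For the same reason $\E W$ is dominated entrywise by $\E G^p$, which is $O(1/n)$ times the identity. By \eqref{eq:conc}, for fixed unit vectors $x,y$ the event $\{\|G\|_\op\le3,\ |x^*Wy|>\delta/2\}$ has probability at most $4e^{-c'n}$, with $c'=c'(p,\delta)>0$. Take a union bound over supports of size $\lfloor\gamma n\rfloor$ and over $\frac14$-nets of the corresponding unit spheres. There are at most $(9^4e/\gamma)^{\gamma n}$ pairs $(x,y)$, so a small $\gamma$ suffices.
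\end{proof}

The next lemma allows the diagonal matrices to depend on $G$. A \emph{word of length $p\ge0$} is a product $W=D_0GD_1\cdots GD_p$ with real diagonal matrices $D_j$ of norm at most one. Let $\tau=n^{-1}\tr$.

\begin{lemma}\label{lem:free}
Fix $p,p'\ge0$ and $\delta>0$. With high probability, all words $W$ and $W'$ of lengths $p$ and $p'$ satisfy $|\tau(WW'^\top)|\le\delta$ if $p\ne p'$, and
\[
\Big|\tau(WW'^\top)-\sigma^{2p}\prod_{j=0}^p\tau(D_jD'_j)\Big|\le\delta\quad\text{if }p=p'.
\]
\end{lemma}

\begin{proof}
First fix the diagonal matrices. In Wick's formula for $\E\tau(WW'^\top)$, a pairing contributes $O(1/n)$ unless it is non-crossing and matches each $G$ with a $G^\top$. Such a pairing exists only if $p=p'$. It is then the nested pairing, and it contributes the stated product. On $\{\|G\|_\op\le3\}$ the function $\tau(WW'^\top)$ of $G$ is $C/\sqrt n$-Lipschitz. So the exceptional probability in \eqref{eq:conc} is $4e^{-c'n^2}$. A net of fixed mesh for the diagonal matrices, in operator norm, has only $e^{O(n)}$ points. A union bound finishes the proof.
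\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

The idea is that only a few species are in the nonlinear regime, and a small set of species has little feedback on itself.

We choose $\delta$, then $T$, then $a$. Constants denoted by $C$ depend on none of them. Let $v_t=\Phi^t(X)-X_*$, with outputs $u_t$ and fields $h_t$. Regard $v,u,h$ as arrays indexed by species and by $0\le t\le T$. Let $k^i_j$ be the value of $J_{j0}$ along the constant orbit of species $i$. Put
\[
(\mathbf kh)^i_t=\sum_{s<t}k^i_{t-s}h^i_s,\qquad w=u-\mathbf kh .
\]
Since $h=G\mathbf kh+Gw$ and $\mathbf k$ is strictly triangular in time, we have $h=\mathcal Hw$ with $\mathcal H=\sum_{p=0}^T(G\mathbf k)^pG$.

The operator $\mathcal H$ is a compression of the convolution operator on $\ell^2(\Z;\mathbb C^n)$ with symbol
\[
\sum_{p=0}^T(GD(z))^pG,\qquad D(z)=\diag\Big(\sum_jk^i_jz^j\Big),\qquad|z|=1 .
\]
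By Lemma~\ref{lem:driven}(ii), $D(z)$ has norm at most one and is uniformly Lipschitz in $z$. Apply Lemma~\ref{lem:norm} at the points of a fine finite net of the circle. We find $\gamma=\gamma(\delta,T)>0$ such that the following holds with high probability. First, $\|\mathcal H\|_\op\le\sum_{p\ge0}(p+4)\sigma^{p+1}\le C$. Second, the compression of $\mathcal H$ to any set of at most $\gamma n$ species has norm at most $\delta$.

Let $\mathcal I=\{i:\max_{t\le T}|h^i_t|>\delta\}$. When $\|G\|_\op\le3$ we have $|h|\le C_T|v_0|\le C_Ta\sqrt n$. Thus $\#\mathcal I\le\gamma n$ if $a$ is small. Denoting restrictions to sets of species by subscripts, we obtain
\[
|h|\le C|w|,\qquad|h_{\mathcal I}|\le\delta|w_{\mathcal I}|+C|w_{\mathcal I^c}| .
\]
Lemma~\ref{lem:driven}(i), and Lemma~\ref{lem:driven}(iii) at the constant orbit, give
\[
|w_{\mathcal I}|\le C(|v_0|+|h_{\mathcal I}|),\qquad|w_{\mathcal I^c}|\le C(|v_0|+\delta|h|).
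\]
For small $\delta$ the second and third of these four inequalities give $|w_{\mathcal I}|\le C(|v_0|+|w_{\mathcal I^c}|)$. The other two then give $|h|\le C(|v_0|+\delta|h|)$, and hence $|h|\le C|v_0|$. By Lemma~\ref{lem:driven}(i), $\sum_{t\le T}|v_t|^2\le C_1|v_0|^2$ with $C_1$ independent of $T$. It remains to take $T\ge4C_1$. \qed

\subsection{A comparison lemma for covariances}

The following lemma turns the $\ell^1$ bound \textbf{H4} into a bound on variances. We write $\preceq$ for the order of quadratic forms on finitely supported vectors.

\begin{lemma}\label{lem:compare}
There are $\omega\in(1,1/\kappa)$ and $C$ with the following property. Let the indices range over an interval of $\Z$, finite or not. Let $J$ be a random strictly lower triangular matrix that satisfies the bounds of Lemma~\ref{lem:driven}\textup{(ii)}. Let $(w_t)$ be bounded and non-negative. If $\Sigma\succeq0$ is a deterministic matrix with bounded entries and
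\[
\Sigma\preceq\sigma^2\big(\diag(w)+\E[J\Sigma J^\top]\big),
\]
then $\Sigma_{tt}\le C\sum_{s\le t}\omega^{s-t}w_s$. In particular, $\Sigma=0$ if $w=0$.
\end{lemma}

\begin{proof}
Let $\Lambda_{ts}=\sigma^2\E|J_{ts}|$. If $\omega>1$ is close to one, then
\[
\sum_t\Lambda_{ts}\omega^{t-s}\le\sigma^2\Big(1+C\sum_{j\ge1}\kappa^j(\omega^j-1)\Big)\le\sigma .
\]
Therefore $(\Lambda^p)_{ts}\le\sigma^p\omega^{s-t}$ for $s\le t$.

Suppose that $\Sigma\preceq\diag(m)$ with $m_t=O(\omega^{|t|/2})$. For finitely supported $v$, this inequality extends to the vector $J^\top v$, whose entries are $O(\kappa^{|s|})$. The columns of $J$ have $\ell^1$ norm at most one, so the Cauchy--Schwarz inequality gives
\[
v^\top J\Sigma J^\top v\le\sum_sm_s\Big(\sum_tv_tJ_{ts}\Big)^2\le\sum_tv_t^2\sum_s|J_{ts}|m_s .
\]
Hence $\Sigma\preceq\diag(\sigma^2w+\Lambda m)$, and the new diagonal obeys the same growth bound. Since $\Sigma$ has bounded entries, we can start from $m_t=C'\omega^{|t|/2}$ with $C'$ large. Iterating, and using that $\Lambda^pm\to0$ pointwise, gives $\Sigma_{tt}\le\sigma^2\sum_{p\ge0}(\Lambda^pw)_t$.
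\end{proof}

We fix $\varrho<1$ with $\varrho^2>1/\omega$. Then $\varrho>\varrho^2>\kappa$.

\subsection{The entropy inequality}\label{sec:entropy}

We begin with an upper bound on the volume of noisy orbits. Fix $T\ge1$ and $\eta\in(0,1]$, and put $\eta_t=\eta\varrho^t$. We use two rules for guessing the initial state of a species from its fields $h=(h_0,\dots,h_{T-1})$:
\[
\xi^0(h)=X_*,\qquad\xi^1(h)=x_T(X_*,h).
\]
The second rule is accurate when the orbit nearly closes up after time $T$. Given a rule $\xi$, let $q(\,\cdot\,|h)$ be the density on $\R^T$ of independent Gaussian variables with means $u_t(\xi(h),h)$ and variances $\eta_t^2$, for $0\le t<T$.

Let $P'$ be a positive definite $T\times T$ matrix, let $0<\delta<1$, and let $f\in C_c(\Theta\times\R^T)$. For $U\in\R^{n\times T}$ write $U^i$ for its rows. Define
\begin{gather*}
\Omega=\big\{U:(1-\delta)P'\preceq\sigma^2U^\top U/n\preceq P'\big\},\\
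\cV=\int_\Omega\prod_{i=1}^nq\big(U^i\,\big|\,(GU)^i\big)\,e^{f(\theta_i,(GU)^i)}\,dU .
\end{gather*}
Let $\gamma_P$ denote the law $N(0,P)$, and let $\pi_n$ be the empirical law of the types. For fixed $U\in\Omega$ the rows of $GU$ are independent with law $N(0,\sigma^2U^\top U/n)$. This law is at most $(1-\delta)^{-T/2}\gamma_{P'}$. Insert this bound in $\E\cV$, extend the integral to all $U$, and use that $q(\,\cdot\,|h)$ has integral one. With the inequality of arithmetic and geometric means we get
\[
\E\cV\le(1-\delta)^{-nT/2}\Big(\int e^f\,d(\pi_n\otimes\gamma_{P'})\Big)^n .
\]
So, with probability at least $1-1/n$,
\begin{equation}\label{eq:volume}
\frac1n\log\cV\le\log\int e^f\,d(\pi_n\otimes\gamma_{P'})-\frac T2\log(1-\delta)+\frac{\log n}n .
\end{equation}

Consider the following countable list of conditions on $G$:
\begin{itemize}
\item $\|G\|_\op\le3$;
\item the conclusions of Lemma~\ref{lem:free}, for all $p,p'$ and rational $\delta$;
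\item the inequalities \eqref{eq:volume}, for all $T$, both rules $\xi$, rational $\eta,\delta,P'$, and $f$ in a countable uniformly dense subset of $C_c(\Theta\times\R^T)$.
\end{itemize}
Each of them holds with high probability. Call a deterministic sequence of matrices with sizes $n\to\infty$ \emph{regular} if each condition holds for all but finitely many of its terms.

Take a regular sequence and, for each of its matrices, an arbitrary orbit of $\Phi$. Since $|h_t|^2\le Cn$, the empirical laws of $(\theta_i,X^i_0,(h^i_t)_{t\ge0})$, $i\le n$, are tight on $\Theta\times K\times\R^\N$. A random triple $(\theta,x_0,H)$ whose law is a subsequential limit will be called a \emph{limit species}. We write $x_t$, $u_t$ and $J$ for its driven orbit, output and Jacobian, $\pi$ for the law of $\theta$, and
\[
Q_{ts}=\E[u_tu_s].
\]
These variables are bounded continuous functions of $(\theta,x_0,H)$. If $G$ were independent of the orbit, $H$ would be Gaussian with covariance $\sigma^2Q$. The next proposition bounds the failure of this, with a constant that does not depend on the length of the time interval. We write $\KL$ for relative entropy.

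\begin{proposition}\label{prop:entropy}
There is $C$ such that the following holds for every limit species, every $t_0\ge0$ and every rational $\eta\in(0,1]$. There is a centered Gaussian process $(E_t)_{t\ge0}$, independent of the limit species, whose covariance $\Sigma$ satisfies $\Sigma_{tt}\le C\eta^2\varrho^{2t}$ and which has the following property. For $T\ge1$ and $\xi\in\{\xi^0,\xi^1\}$ put
\[
\hat H=(H_{t_0+t}+E_t)_{t<T},\qquad P=(\sigma^2Q_{t_0+t,t_0+s}+\Sigma_{ts})_{t,s<T},\qquad\Delta^2=\E|x_{t_0}-\xi(\hat H)|^2 .
\]
Then
\[
\KL\big(\Law(\theta,\hat H)\,\big|\,\pi\otimes\gamma_P\big)\le C\Big(\eta^2+\frac\Delta\eta+\frac{\Delta^2}{\eta^2}\Big).
\]
\end{proposition}

\begin{proof}
A time shift of a limit species is a limit species, so we take $t_0=0$. Since $J$ is strictly lower triangular, the equation
\begin{equation}\label{eq:Sigma}
\Sigma=\sigma^2\big(\diag(\eta_t^2)+\E[J\Sigma J^\top]\big)
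\end{equation}
defines a positive definite matrix $\Sigma$ recursively. Lemma~\ref{lem:compare}, on finite intervals, gives $\Sigma_{tt}\le C\eta_t^2$. Now fix $T$ and $\xi$. We bound $\cV$ from below along the sequence of orbits that defines the limit species.

\emph{Step 1: adding noise to the orbit.} Let $u^i,h^i,J^i$ be the outputs, fields and Jacobians along one of these orbits. Let $\zeta^i_t$, for $i\le n$ and $t<T$, be independent standard Gaussian variables. They are the only source of randomness at finite $n$. Define $N_t,E_t\in\R^n$ recursively by
\[
N^i_t=\eta_t\zeta^i_t+\sum_{s<t}J^i_{ts}E^i_s,\qquad E_t=GN_t .
\]
Put $U=u+N$, so that $GU=h+E$. The map $\zeta\mapsto U$ is affine and triangular with diagonal entries $\eta_t$. Hence the density of $U$ at the point $U(\zeta)$ is
\begin{equation}\label{eq:density}
\prod_{i,t}(2\pi\eta_t^2)^{-1/2}e^{-(\zeta^i_t)^2/2}.
\end{equation}

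\emph{Step 2: the covariance of the noise.} We have $N_t=\sum_{r\le t}W_{tr}\zeta_r$, where $W_{tt}=\eta_tI$ and, for $r<t$, the matrix $W_{tr}$ is a sum of boundedly many words of positive length. Let $\Sigma^i$ be the covariance matrix of $(E^i_t)_{t<T}$, and let $\Gamma=\E[N^\top N]/n$. Then
\[
\Sigma^i_{ts}=\sum_r(GW_{tr}W_{sr}^\top G^\top)_{ii},\qquad\Gamma_{ts}=\sum_r\tau(W_{tr}W_{sr}^\top).
\]
These numbers are bounded uniformly in $i$ and $n$. By regularity,
\[
\tau(DGWW'^\top G^\top)=\sigma^2\tau(D)\tau(WW'^\top)+o(1)
\]
uniformly over words $W,W'$ of bounded length and diagonal $D$ of norm at most one. Choose $D_{ii}$ to be the sign of $\Sigma^i_{ts}-\sigma^2\Gamma_{ts}$. This gives $n^{-1}\sum_i|\Sigma^i-\sigma^2\Gamma|\to0$. Words of positive length have normalized trace $o(1)$, so the recursion for $N$ gives
\[
\Gamma=\diag(\eta_t^2)+\frac1n\sum_iJ^i\Sigma^i(J^i)^\top+o(1).
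\]
Comparing with \eqref{eq:Sigma}, by induction on $\max\{t,s\}$, we find
\[
\sigma^2\Gamma\to\Sigma,\qquad\frac1n\sum_i|\Sigma^i-\Sigma|\to0,
\]
where $\Sigma$ is restricted to times less than $T$. Since each $E^i$ is a centered Gaussian vector, it follows that
\begin{equation}\label{eq:limit}
\frac1n\sum_i\E g(\theta_i,X^i_0,h^i,E^i)\to\E g(\theta,x_0,H,E)
\end{equation}
for each continuous $g$ that is bounded by a polynomial in its last argument. Moreover, the $W_{tr}$ have bounded norms, so the entries of $U^\top U/n$ have variance $O(1/n)$. Thus $\sigma^2U^\top U/n\to P$ in probability.

\emph{Step 3: the cost of the nonlinearity and of the initial state.} Write $\hat h^i=h^i+E^i$. Then $U^i_t-u_t(\xi(\hat h^i),\hat h^i)=\eta_t\zeta^i_t+r^i_t$, where $r^i_t=a^i_t+b^i_t$ and
\begin{align*}
a^i_t&=u_t(X^i_0,h^i)+\sum_{s<t}J^i_{ts}E^i_s-u_t(X^i_0,\hat h^i),\\
b^i_t&=u_t(X^i_0,\hat h^i)-u_t(\xi(\hat h^i),\hat h^i).
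\end{align*}
Lemma~\ref{lem:driven} gives $|a^i_t|\le C\sum_{s<t}\kappa^{t-s}(E^i_s)^2$ and $|b^i_t|\le C\kappa^t|X^i_0-\xi(\hat h^i)|$. By \eqref{eq:limit} and $\kappa<\varrho^2$,
\[
\limsup_n\frac1n\sum_i\E(a^i_t)^2\le C\eta_t^4,\qquad\limsup_n\frac1n\sum_i\E(b^i_t)^2\le C\kappa^{2t}\Delta^2,
\]
with $C$ independent of $t$ and $T$. The variable $a^i_t$ depends only on $\zeta_0,\dots,\zeta_{t-1}$, so $\E[\zeta^i_ta^i_t]=0$. Put
\[
\mathcal C=\frac1n\sum_{i,t}\Big(\frac{\zeta^i_tr^i_t}{\eta_t}+\frac{(r^i_t)^2}{2\eta_t^2}\Big).
\]
We conclude that
\begin{equation}\label{eq:cost}
\limsup_n\E\mathcal C\le C\sum_{t\ge0}\Big(\eta_t^2+\frac{\kappa^t\Delta}{\eta_t}+\frac{\kappa^{2t}\Delta^2}{\eta_t^2}\Big)\le C\Big(\eta^2+\frac\Delta\eta+\frac{\Delta^2}{\eta^2}\Big).
\end{equation}

\emph{Step 4: comparison of the volume bounds.} Take rational $\delta$ and $P'$ with $(1-\delta)P'\prec P\prec P'$, and take $f$ in our countable set. By Step 2, $\Prob(U\in\Omega)\to1$. Let $\mathcal Y=n^{-1}\sum_if(\theta_i,\hat h^i)-\mathcal C$. Dividing the integrand of $\cV$ by the density \eqref{eq:density} and using Jensen's inequality gives
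\[
\cV=\E\big[1_{\{U\in\Omega\}}e^{n\mathcal Y}\big]\ge\Prob(U\in\Omega)\exp\big(n\,\E[\mathcal Y\mid U\in\Omega]\big).
\]
The second moment of $\mathcal Y$ is bounded in $n$, so $\E[\mathcal Y\mid U\in\Omega]=\E\mathcal Y+o(1)$. Combining this with \eqref{eq:volume}, \eqref{eq:limit} and \eqref{eq:cost} gives
\[
\E f(\theta,\hat H)-\log\int e^f\,d(\pi\otimes\gamma_{P'})\le C\Big(\eta^2+\frac\Delta\eta+\frac{\Delta^2}{\eta^2}\Big)-\frac T2\log(1-\delta).
\]
Let $\delta\to0$ and $P'\to P$. By the Donsker--Varadhan formula, the supremum of the left side over $f$ is the relative entropy.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:global}}

Suppose that the proposition fails for some $a>0$. Then for each $j$, with probability not tending to zero, some orbit stays at distance more than $a\sqrt n$ from $X_*$ up to time $j$. Choose a matrix of size $n\ge j$ that has such an orbit and satisfies the first $j$ conditions of the list in Section~\ref{sec:entropy}. This produces a regular sequence and a limit species with
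\begin{equation}\label{eq:bad}
\E|x_t-X_*|^2\ge a^2\qquad\text{for all }t\ge0 .
\end{equation}
We show that no such limit species exists.

For $h\in\R^\Z$, start a driven orbit from $X_*$ at time $-r$ and let $r\to\infty$. By Lemma~\ref{lem:driven}(i) its state at time $t$ converges, uniformly in the type and in $h$, to a limit $\cX_t(h)$. Let $\cU_t(h)$ be the corresponding output. Both are bounded and continuous in the type and in $h$, for the product topology, and both commute with time shifts. The Jacobians of the approximating orbits converge entrywise to a matrix $J(h)$ that satisfies Lemma~\ref{lem:driven}(ii).

\emph{Step 1: absolute continuity.} Apply Proposition~\ref{prop:entropy} with $t_0=0$, $\eta=1$ and $\xi=\xi^0$. The bound does not depend on $T$. Let $\nu$ be the law of $(\theta,H+E)$ on $\Theta\times\R^\N$, and let $\hat\gamma=\pi\otimes N(0,\sigma^2Q+\Sigma)$. Letting $T\to\infty$ gives $\KL(\nu\,|\,\hat\gamma)<\infty$. Hence $\nu\ll\hat\gamma$.

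Let $Z_t$ be the coordinates on $\R^\N$, and put $Z_t=0$ for $t<0$. Under $\nu$ we identify $Z$ with $H+E$. Since $\Sigma_{tt}\to0$, Lemma~\ref{lem:driven}(i) gives
\begin{equation}\label{eq:shadow}
Z_t-H_t\to0\quad\text{and}\quad\cX_t(Z)-x_t\to0\quad\text{in }L^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:cov}
\E_{\hat\gamma}[Z_tZ_{t'}]-\sigma^2\E_\nu[\cU_t(Z)\cU_{t'}(Z)]\to0\qquad\text{as }\min\{t,t'\}\to\infty .
\end{equation}

\emph{Step 2: recurrence.} The $Z_t$ are bounded in $L^2(\hat\gamma)$. Choose $t_k\uparrow\infty$ such that, for all $s,s'\in\Z$, the variables $Z_{t_k+s}$ converge weakly in $L^2(\hat\gamma)$ to some $Y_s$, and $Q_{t_k+s,t_k+s'}$ converges to some $Q^\infty_{ss'}$. We will show that the first convergence is strong.

Under $\hat\gamma$ the variables $Z_t$, $Y_s$ and $W^k_s=Z_{t_k+s}-Y_s$ are jointly Gaussian and independent of $\theta$. The covariance of $W^k_s$ with any fixed $Z_t$ or $Y_t$ tends to zero. The covariance matrix of $W^k$ tends to
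\[
\Sigma^W=\sigma^2Q^\infty-\Cov_{\hat\gamma}(Y).
\]
Let $W$ be a centered Gaussian process with covariance $\Sigma^W$, independent of $(\theta,Z)$. For bounded continuous $\Psi$ on $\Theta\times\R^\Z$ it follows that
\begin{equation}\label{eq:stable}
\E_{\hat\gamma}\big[g\,\Psi(\theta,Z_{t_k+\cdot})\big]\to\E_{\hat\gamma}\big[g\,\E_W\Psi(\theta,Y+W)\big]
\end{equation}
whenever $g$ is a bounded continuous function of $\theta$ and finitely many $Z_t$. By density, \eqref{eq:stable} holds for all $g\in L^1(\hat\gamma)$. Because $\nu\ll\hat\gamma$, it also holds with $\nu$ in place of $\hat\gamma$, for all $g\in L^1(\nu)$.

We use this twice. First, $\cU_{t_k+s}(Z)$ converges weakly in $L^2(\nu)$ to $\bar\cU_s=\E_W\cU_s(Y+W)$. So \eqref{eq:cov} gives
\[
\E_{\hat\gamma}[Y_sY_{s'}]=\lim_k\lim_l\E_{\hat\gamma}[Z_{t_k+s}Z_{t_l+s'}]=\sigma^2\E_\nu[\bar\cU_s\bar\cU_{s'}].
\]
Second, $Q^\infty_{ss'}=\E_\nu\E_W[\cU_s(Y+W)\,\cU_{s'}(Y+W)]$. Subtracting, we obtain
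\[
\Sigma^W=\sigma^2\,\E_\nu\Cov_W\big(\cU(Y+W)\big)\preceq\sigma^2\,\E_\nu\E_W\big[J(Y+W)\,\Sigma^WJ(Y+W)^\top\big].
\]
The inequality is the Gaussian Poincar\'e inequality. It applies directly to the orbits started at time $-r$, and it passes to the limit by dominated convergence. Lemma~\ref{lem:compare} now gives $\Sigma^W=0$.

Thus $Z_{t_k+s}\to Y_s$ in $L^2(\hat\gamma)$, and hence in $\nu$-probability. By \eqref{eq:shadow} and the continuity of $\cX_s$,
\begin{equation}\label{eq:recurrent}
H_{t_k+s}\to Y_s\ \text{ in probability},\qquad x_{t_k+s}\to\cX_s(Y)\ \text{ in }L^2 .
\end{equation}
From now on $Y$ is considered under $\nu$.

\emph{Step 3: the limiting field is Gaussian.} By \eqref{eq:recurrent} there are rational numbers $\eta(k)>0$ tending to zero with $\|x_{t_k}-\cX_0(Y)\|_{L^2}\le\eta(k)^2$. Apply Proposition~\ref{prop:entropy} with $t_0=t_k$, $\eta=\eta(k)$, $T=t_l-t_k$ and $\xi=\xi^1$. Let $E$ now denote the corresponding noise. By Lemma~\ref{lem:driven}(i),
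\[
|x_{t_k}-\xi^1(\hat H)|\le|x_{t_k}-x_{t_l}|+C\kappa^T+C\sum_{s<T}\kappa^{T-s}|E_s| .
\]
So for large $l$ we have $T\ge k$ and $\Delta\le2\eta(k)^2$. The relative entropy is then at most $C\eta(k)$.

Restrict to a fixed number of coordinates, use Pinsker's inequality, and let $k\to\infty$. The noise tends to zero. With \eqref{eq:recurrent}, we conclude that $(Y_s)_{s\ge0}$ is a centered Gaussian process with covariance $\sigma^2Q^\infty$. In particular,
\begin{equation}\label{eq:selfconsistent}
\E Y_s^2=\sigma^2\,\E\,\cU_s(Y)^2\qquad(s\ge0).
\end{equation}

\emph{Step 4: decay.} The sequence $(\cX_s(Y))_{s\ge0}$ is a driven orbit with fields $Y$. By \textbf{H5} and Lemma~\ref{lem:driven}(i),
\[
\Big(\sum_{s=0}^T\cU_s(Y)^2\Big)^{1/2}\le\Big(\sum_{s=0}^TY_s^2\Big)^{1/2}+C
\]
for all $T$. Take $L^2$ norms and use \eqref{eq:selfconsistent}. Since $\sigma<1$, we get $\sum_{s\ge0}\E Y_s^2<\infty$. Lemma~\ref{lem:driven}(i) then gives $\E|\cX_s(Y)-X_*|^2\to0$ as $s\to\infty$. But \eqref{eq:bad} and \eqref{eq:recurrent} show that this quantity is at least $a^2$ for every $s$. This contradiction proves the proposition. \qed

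\section{Applications}

\subsection{Lotka--Volterra difference equations}

Hofbauer, Hutson and Jansen \cite{HHJ} studied permanence for the maps $x^i_{t+1}=x^i_t\exp\big(c_i+(Bx_t)^i\big)$. Take $B=G-I$. Fix $0<\rho_-\le\rho_+<\frac12$, and choose $c$ so that a given vector $x_*\in[\rho_-,\rho_+]^n$ is an equilibrium. With $u=x-x_*$ and $h=Gu$ the equations become
\begin{equation}\label{eq:LV}
x^i_{t+1}=x^i_t\exp(h^i_t-u^i_t).
\end{equation}
Here $d=1$, $\ell=1$, and the type of species $i$ is $x^i_*$.

With interactions of both signs, \eqref{eq:LV} need not have bounded orbits. We therefore bound the effect of the field, and we add weak recruitment at low density. Fix any $L\ge2$ and any $\lambda\in(0,\rho_-/4)$.
\begin{itemize}
\item Let $\psi$ be smooth, with $0\le\psi'\le1$ and $\psi\le\frac12-\rho_+$. Let $\psi(h)=h$ on a neighborhood of $[-L,0]$, and let $\psi$ be constant on $(-\infty,-L-1]$ and near $+\infty$.
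\item Let $\chi:\R\to[0,1]$ be smooth, with $|\chi'|\le\frac14$. Let $\chi=1$ on $[-L-1,\infty)$ and $\chi=0$ on $(-\infty,-L-6]$.
\item Let $\phi(z)=(1-z/(4\lambda))_+^2$.
\end{itemize}
The model is
\begin{equation}\label{eq:LVR}
x^i_{t+1}=z^i_t+\lambda\chi(h^i_t)\big(\phi(z^i_t)-(1-x^i_t/\eps)_+\big),\qquad z^i_t=x^i_t\exp\big(\psi(h^i_t)-u^i_t\big).
\end{equation}
The added term is at most $\lambda$ in absolute value, and it vanishes when $x^i_t\ge\eps$ and $z^i_t\ge4\lambda$. Absent species remain absent.

\begin{theorem}\label{thm:LV}
If $\sigma<1$, the conclusions of Theorem~\ref{thm:main} hold for \eqref{eq:LVR}, however small $\lambda$ is. If $\sigma>1$ and $\eps<\rho_-$, the radius of permanence of \eqref{eq:LVR} tends to zero in probability.
\end{theorem}

The assumptions are checked with the following lemma.

\begin{lemma}\label{lem:scalar}
Let $d=\ell=1$, $K\subset[0,1]$ and $0<x_*<1$.
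\begin{enumerate}
\item[(i)] \textup{\textbf{H3}} and \textup{\textbf{H4}} hold if there is a function $w:K\to[1,C]$ with
\[
1+w(F)\,|\partial_xF|\le w(x),\qquad w(F)\,|\partial_hF|\le1 .
\]
\item[(ii)] \textup{\textbf{H5}} holds if, for all $x>0$ in $K$ and all $h$, the value $F(x,h)$ lies between $x_*$ and $x\exp(e-u)$ for some $e$ with $|e|\le|h|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A solution $\delta_t$ of the linearized equation with fixed fields satisfies
\[
|\delta_t|+w(x_{t+1})|\delta_{t+1}|\le w(x_t)|\delta_t| .
\]
So $w(x_t)|\delta_t|$ decreases at least by the factor $1-1/C$ at each step, and $\sum_{t\ge1}|\delta_t|\le w(x_1)|\delta_1|$. For $\delta_1=\partial_hF$ the last quantity is at most one.

(ii) Let $V(y)=\int_{\log x_*}^y(\min\{\exp s,1\}-x_*)\,ds$. This function is convex and non-negative, vanishes at $\log x_*$, and has $V''\le1$. Since $V'(\log x)=u$,
\[
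V(\log F)\le V(\log x+e-u)\le V(\log x)+u(e-u)+\tfrac12(e-u)^2\le V(\log x)+\tfrac12(h^2-u^2).
\]
Sum this along the orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LV}]
Put $g=\exp(\psi(h)-u)$, so that $z=xg$. Model \eqref{eq:LVR} has the form \eqref{eq:model} with
\[
S=g\Big(1-\lambda\chi(h)\frac{1-\phi(z)}z\Big)\ge\frac g2,\qquad R=\lambda\chi(h),\qquad F=z+\lambda\chi(h)\phi(z).
\]
Assumption \textbf{H1} is clear. Since $-\frac12\le\lambda\phi'\le0$, we have $z\le F\le\max\{z,4\lambda\}$. Also $z\le xe^{1/2-x}\le e^{-1/2}$. This gives \textbf{H2} with $M=1$. As $4\lambda<x_*$, it also gives \textbf{H5}, by Lemma~\ref{lem:scalar}(ii).

For Lemma~\ref{lem:scalar}(i) let $p=\lambda/4$ and $w(x)=1/\max\{x,p\}$. The derivatives $\psi'$ and $\chi'$ are never both non-zero. Hence $|\partial_hF|\le\max\{z,p\}\le1/w(F)$. On $K=[0,1]$ we have $0\le\partial_xF\le g(1-x)$. If $x\ge p$, then
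\[
1+w(F)\partial_xF\le1+\frac{1-x}x=w(x).
\]
If $x<p$, then either $\chi(h)=1$, in which case $F\ge\lambda$ and $g\le e^{1/2}$, or $h<-L-1$, in which case $g\le e^{-1}$. In both cases $1+w(F)\partial_xF\le1+1/(2p)\le w(x)$. This proves \textbf{H3} and \textbf{H4}.

Along the constant orbit, $\partial u_t/\partial h_0=x_*(1-x_*)^{t-1}$, which sums to one. So \textbf{H6} holds with $h_\dagger=-L-6$. Theorems~\ref{thm:main} and~\ref{thm:converse} apply.
\end{proof}

For the unmodified equations we obtain that, below May's bound, no cycle or chaotic orbit keeps all densities in a fixed compact subinterval of $(0,1)$.

\begin{corollary}\label{cor:LV}
Let $\sigma<1$ and $0<\lambda<\rho_-$. With high probability, every orbit of \eqref{eq:LV} that remains in $[\lambda,1-\lambda]^n$ converges exponentially to $x_*$, at a rate independent of $n$.
\end{corollary}

\begin{proof}
Choose a smooth function $m:\R\to[\log(\lambda/2),0]$ with $0\le m'\le1$ and $m'$ compactly supported, such that $m(y)=y$ on $[\log\lambda,\log(1-\lambda)]$. Put $F(x,h)=\exp m(\log x+h-u)$ on $K=[\lambda/2,1]$. Lemma~\ref{lem:scalar} applies with $w(x)=1/x$ and $e=h$. The orbits in question are orbits of the associated map $\Phi$. The claim follows from Theorem~\ref{thm:stable} and Remark~\ref{rem:general}(a).
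\end{proof}

\subsection{Stage-structured communities with limited recruitment}

In many plants and sessile animals, the survival and growth of established individuals depend little on the community, while the room available for recruits depends on it strongly. Let $\mathsf T$ be a non-negative matrix of survival and growth probabilities with row sums in $(0,1)$, such that every state can be reached from state $1$. Let $\mathbf e=(1,0,\dots,0)$. Normalize the weights $\ell\ge0$ by $\mathbf e(I-\mathsf T)^{-1}\ell=1$, so that one recruit has unit impact over its lifetime.

Let $\phi$ now be a smooth function with $0\le\phi'\le1$ that vanishes on $(-\infty,-1]$, is constant near $+\infty$, and satisfies $\phi(y)=y$ near $y=1$. Consider
\begin{equation}\label{eq:stage}
X^i_{t+1}=X^i_t\mathsf T_i+\min\{1,\|X^i_t\|/\eps\}\;r_i\,\phi(1+h^i_t/r_i)\,\mathbf e .
\end{equation}
Here $r_i>0$ is the equilibrium recruitment, and the types $(\mathsf T_i,\ell_i,r_i)$ range over a fixed compact set of such triples. The equilibrium is $X^i_*=r_i\mathbf e(I-\mathsf T_i)^{-1}$.

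\begin{theorem}
If $\sigma<1$, the conclusions of Theorem~\ref{thm:main} hold for \eqref{eq:stage}. If $\sigma>1$ and $\eps<\min_\Theta\|X_*\|$, its radius of permanence tends to zero in probability.
\end{theorem}

\begin{proof}
Here $S=\mathsf T$ and $R(h)=r\phi(1+h/r)\mathbf e$. Since $\|\mathsf T\|$ is bounded away from one and $R$ is bounded, \textbf{H1}--\textbf{H3} hold for large $M$. The numbers $k_j=\mathbf e\mathsf T^{j-1}\ell$, $j\ge1$, are non-negative and sum to one. We have $\partial u_t/\partial h_0=k_t\phi'(1+h_0/r)$, which gives \textbf{H4} and the first part of \textbf{H6}. If $x_0=X_*$, then $|u_t|\le\sum_{s<t}k_{t-s}|h_s|$, and Young's inequality gives \textbf{H5}. Finally, take $h_\dagger=-2\max_\Theta r$.
\end{proof}

Thus the threshold is the same for all life cycles in this class, and these may differ from species to species.

\end{document}
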